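\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amssymb,mathrsfs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{assumption}[theorem]{Assumption}
\numberwithin{equation}{section}

\newcommand{\proof}{\noindent{\it Proof:\ }}
\newcommand{\qed}{\hfill$\Box$\par\medskip}
\newcommand{\RR}{\mathbb R}
\newcommand{\EE}{\mathbb E}
\newcommand{\hh}{\mathfrak h}
\newcommand{\FF}{\mathscr F}
\newcommand{\cA}{\mathcal A}
\newcommand{\cN}{\mathcal N}
\newcommand{\hf}{H_{\rm f}}
\newcommand{\vc}{V_{\rm C}}
\newcommand{\vp}{\hat\varphi}
\newcommand{\ii}{{\rm in}}
\newcommand{\oo}{{\rm out}}
\newcommand{\av}[1]{\left\langle #1\right\rangle}

\begin{document}
\title{The Maximal Ionization of an Atom\\ in the Pauli-Fierz Model}
\author{Claude}
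\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
An atom with $N$ electrons and nuclear charge $Z$ is studied in nonrelativistic quantum electrodynamics. The electrons carry spin, and neither the dipole approximation nor an infrared cutoff is used. It is shown that for every coupling constant and every smooth ultraviolet cutoff there is a number $N_0$ such that the Hamiltonian has no ground state for $N\geq\max\{N_0,Z^4\}$. This is the counterpart of the theorem of Lieb and Loss, by which a ground state exists for $N<Z+1$. As a consequence, the photon field cannot bind free electrons into clusters of $N_0$ or more particles.
\end{abstract}

\section{Introduction}

Consider $N$ electrons and a static nucleus of charge $Z$, with Schr\"odinger operator
\begin{equation}\label{schr}
-\sum_{j=1}^N\Big(\Delta_j+\frac{\alpha Z}{|x_j|}\Big)+\alpha\vc,\qquad
\vc=\sum_{i<j}\frac1{|x_i-x_j|}.
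\end{equation}
As $N$ grows there is a transition from binding to unbinding. A ground state exists for $N<Z+1$, while Ruskai \cite{Ru} and Sigal \cite{Si} proved that binding fails for large $N$. Lieb \cite{Li} showed that a ground state requires $N<2Z+1$. Sharper bounds are obtained in \cite{LSST,Nam}, and a recent preprint \cite{OA} gives $N\leq Z+C$.

Let now the electrons interact with the quantized radiation field, and denote the Hamiltonian by $H_N$. The binding regime is well understood \cite{BFS,GLL,BCV}. In particular Lieb and Loss \cite{LL} proved that $H_N$ has a ground state for $N<Z+1$, whatever the coupling constant and the ultraviolet cutoff. One expects that here too the nucleus can hold only finitely many electrons. To our knowledge this has not been proved for any $\alpha>0$. The no-binding results that we know for quantized fields concern one particle in a shallow well \cite{BV,HSS}, or scalar fields together with a sufficiently large Coulomb repulsion \cite{FLST,Bl}.

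The difficulty is that the photons generate an attraction. Each electron has a positive self-energy, and electrons may lower it by sharing their photon clouds; see \cite{LL0}. Lieb's argument tolerates a classical vector potential, because the kinetic energy of the removed electron can simply be dropped. For the quantized field this loses the self-energy, a fixed amount, whereas the Coulomb repulsion that can be gained is arbitrarily small in an extended ion. Moreover, at large coupling it is conceivable that free electrons bind to each other. One must therefore remove whole groups of electrons together with their photons, with an error which is small compared to the Coulomb repulsion, uniformly in $N$.

We prove that for every $\alpha>0$ and every smooth cutoff
\begin{equation}\label{res}
H_N\ \mbox{ has no ground state if }\ N\geq\max\{N_0,Z^4\},
\end{equation}
where $N_0$ does not depend on $Z$. The exponent $4$ is not expected to be optimal.

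Our argument resembles in outline the no-binding proof of Hiroshima, Spohn and Suzuki \cite{HSS} for one particle in the dipole approximation. There the coupling is transformed away by a dressing, the nonnegative field energy is discarded, and the eigenvalue equation is contradicted by a field-free estimate, namely that the Birman-Schwinger operator is a strict contraction. Our proof also has three steps, the first of which adapts the idea of a dressing.

\begin{itemize}
\item[(1)] {\it Dressing.} For the group to be removed, the soft photons act as a classical vector potential $\cA$. In the dipole approximation it is eliminated by the phase $e^{i\cA\cdot\sum_jx_j}$. In general we use a random phase, which respects the Pauli principle and costs only $|\nabla\cA|$ per electron, up to a logarithm.
\item[(2)] {\it Discarding field energy.} The hard photons are divided between the group and the remaining electrons, and those near the dividing surface are discarded. Their energy pays for the entire localization error of the field energy.
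\item[(3)] {\it Comparison.} The Coulomb repulsion across the surface plays a role similar to that of the Laplacian in \cite{HSS}. After an average over surfaces, the ratio of attraction to repulsion is bounded by a negative power of $N$. This bound is analogous to the Birman-Schwinger estimate.
\end{itemize}

Testing the eigenvalue equation with weights goes back to Benguria and Lieb \cite{Li}, and averaging over translates of a localization to \cite{CLY}. Localization of photons in position space is taken from \cite{DG,GLL,LL}. Step (1) is a many-fermion variant of the coherent state proof of the sharp G\aa rding inequality.

Section 2 introduces the model. Steps (1) and (2) are carried out in Section 3, and (\ref{res}) is proven in Section 4. Section 5 treats electrons without a nucleus.

\section{The Pauli-Fierz Hamiltonian}

We use units with $\hbar=c=1$ and electron mass $1/2$. The one-photon space is $\hh=L^2(\RR^3;\mathbb C^3)$. Its elements are functions of the photon position $y$, and $k=-i\nabla_y$, $\omega=|k|$. Let $\FF(\hh)$ be the boson Fock space, $\hf=d\Gamma(\omega)$, and $\phi(g)=a(g)+a^*(g)$. For a triple $g=(g_1,g_2,g_3)$ we read $\phi(g)$ as a vector and put $\|g\|^2=\sum_\mu\|g_\mu\|^2$. The vector potential, including the charge, is
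$$
A(x)=\phi(G_x),\quad G_x(y)=G(y-x),\quad
\hat G_\mu(k)=\sqrt\alpha\,\frac{\vp(k)}{\sqrt{|k|}}\Big(e_\mu-\frac{k_\mu k}{|k|^2}\Big),
$$
with $e_\mu$ the standard basis. Following \cite{LL1} we have included longitudinal photons. They do not couple and affect neither ground states nor their energies.

\begin{assumption}\label{ass}
$\alpha>0$, $Z\geq0$, and $\vp\in C_0^\infty(\RR^3)$ is real and radial.
\end{assumption}

This assumption is in force throughout. It implies that $G$ is real. With the Pauli matrices $\sigma_j$ and $D_j=\sigma_j\cdot(-i\nabla_j+A(x_j))$ we define
\begin{equation}
H_N=\sum_{j=1}^N\Big(D_j^2-\frac{\alpha Z}{|x_j|}\Big)+\alpha\vc+\hf
\end{equation}
on $\bigwedge^NL^2(\RR^3;\mathbb C^2)\otimes\FF(\hh)$. It is self-adjoint and bounded below, with form domain $D((-\Delta)^{1/2})\cap D(\hf^{1/2})$ \cite{Hi,HH}. Let $E_N=\inf\sigma(H_N)$, let $E_N^0$ be the same quantity for $Z=0$, and put $E_0=E_0^0=0$. The ionization threshold is
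$$
\Sigma_N=\min_{1\leq m\leq N}\big(E_{N-m}+E^0_m\big).
$$

\begin{proposition}\label{known}
\begin{itemize}
\item[(1)] $E_N\leq\Sigma_N$.
\item[(2)] If $E_N<\Sigma_N$, then $H_N$ has a ground state.
\item[(3)] If $Z>0$, then $E_N<E_N^0$.
\item[(4)] If $N<Z+1$, then $E_N<\Sigma_N$.
\end{itemize}
\end{proposition}
\proof See \cite{Gr} for (1), \cite{GLL} for (2) and (3), and \cite{LL} for (4). \qed

Only (1) enters the proof of (\ref{res}). We write $X=(x_1,\dots,x_N)$, $r_{ij}=|x_i-x_j|$, and $|\psi(X)|$ for the norm in the spin and photon variables. Inner products with unbounded operators are meant as quadratic forms. The letters $C,c$ denote positive constants depending only on $\alpha$ and $\vp$.

From now on $\Psi$ denotes a normalized ground state of $H_N$, supposed to exist, and $\av{O}=(\Psi,O\Psi)$. It is also an eigenvector of $H_N$ on the space without symmetry restriction. Hence for every real, bounded Lipschitz function $F(X)$ the IMS formula gives
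\begin{equation}\label{ims}
(F\Psi,(H_N-E_N)F\Psi)=\av{|\nabla F|^2}.
\end{equation}

We need one fact on changes of the photon space. Let $\mathfrak k$ be $\hh$ or $\hh\oplus\hh$, and let $J:\hh\to\mathfrak k$ be a contraction mapping real functions to real functions. Then $\hat J=(J,(1-J^*J)^{1/2})$ is an isometry into $\mathfrak k\oplus\hh$. For a state $\psi$ put $\tilde\psi=\Gamma(\hat J)\psi$, which takes values in $\FF(\mathfrak k)\otimes\FF(\hh)$. Operators acting on $\tilde\psi$ refer to the factor $\FF(\mathfrak k)$. Since $a(g)\Gamma(\hat J)=\Gamma(\hat J)a(J^*g)$, we have for $h\geq0$
\begin{equation}\label{dg}
(\tilde\psi,d\Gamma(h)\tilde\psi)=(\psi,d\Gamma(J^*hJ)\psi).
\end{equation}

\begin{lemma}\label{noise}
Let $g$ be a real triple in $\mathfrak k$, depending on an electron position $x$, with $J^*g$ and $\omega^{-1/2}J^*g$ bounded in norm. Let $\psi$ be in the form domain. Then
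\begin{align*}
\|\sigma\cdot(-i\nabla+\phi(g))\tilde\psi\|^2
={}&\|\sigma\cdot(-i\nabla+\phi(J^*g))\psi\|^2\\
&+\big(\psi,(\|g\|^2-\|J^*g\|^2)\psi\big).
\end{align*}
\end{lemma}
\proof
Write $(g,0)=\hat JJ^*g+g^\perp$, where $g^\perp$ is real and orthogonal to ${\rm Ran}\,\hat J$. Then
$$
\sigma\cdot(-i\nabla+\phi(g))\tilde\psi=\Gamma(\hat J)\,\sigma\cdot(-i\nabla+\phi(J^*g))\psi+\sigma\cdot a^*(g^\perp)\tilde\psi .
$$
The two terms are orthogonal. The matrix $(g^\perp_\mu,g^\perp_{\mu'})$ is real symmetric, so the squared norm of the second term is $(\psi,\|g^\perp\|^2\psi)$.
\qed

\section{Dressing and decoupling}

\subsection{The case of a classical field}

For fermions there is no diamagnetic inequality. The next lemma serves as a substitute. In it $\psi$ may depend on additional variables.

\begin{lemma}\label{dress}
Let $\cA:\RR^3\to\RR^3$ and $b:\RR^3\to(0,\infty)$ be smooth, with $|\nabla\cA|\leq C_0b$ and $|\nabla b|\leq C_0b^{3/2}$. Let $m\epsilon^2\leq1/4$, $\epsilon>0$. Let $\psi$ be an antisymmetric $m$-electron state in the form domain with compact support in $X$. Then
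\begin{align*}
E^0_m\|\psi\|^2\leq{}&(1+m\epsilon^2)\sum_{j=1}^m\|(D_j+\sigma_j\cdot\cA(x_j))\psi\|^2+(\psi,(\hf+\alpha\vc)\psi)\\
&+C'\log(1/\epsilon)\sum_{j=1}^m(\psi,b(x_j)\psi),
\end{align*}
where $C'$ depends only on $C_0$.
\end{lemma}
\proof
In this proof constants depend only on $C_0$. Put $\ell=b^{-1/2}$, so that $|\nabla\ell|\leq C_0/2$, and $\Pi=-i\nabla_x-\cA(x)$. Fix a real, even $\gamma\in C_0^\infty(\RR^3)$ with $\|\gamma\|=1$, and define unit vectors in $L^2(\RR^3)$ by
$$
u_x(y)=e^{i\cA(x)\cdot(x-y)}\gamma_x(y),\qquad \gamma_x(y)=\ell(x)^{-3/2}\gamma\big((y-x)/\ell(x)\big).
$$
Then $\Pi_\mu u_x=e^{i\cA(x)\cdot(x-y)}\big(-i\partial_{x_\mu}+\partial_\mu\cA(x)\cdot(x-y)\big)\gamma_x$. Since $\gamma_x$ is real, normalized and even about $x$,
$$
(u_x,\Pi u_x)=0,\qquad\|\Pi u_x\|^2\leq C(\ell^{-2}+\ell^2|\nabla\cA|^2)\leq Cb(x).
$$
Let $f(x)$ be the integral of $u_x$ against a complex Gaussian white noise. This is a smooth random function. For fixed $x$, $|f(x)|^2$ is exponentially distributed with mean $1$, and $\Pi f(x)$ is a centered Gaussian vector, independent of $f(x)$, with $\EE|\Pi f(x)|^2\leq Cb(x)$.

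Put $v=\Theta(f)$, where $\Theta(f)=f/\max\{|f|,\epsilon\}$. The map $\Theta$ commutes with multiplication by phases, so $i\Pi v=d\Theta_f(i\Pi f)$. The differential $d\Theta_f$ is real linear with norm at most $1/\max\{|f|,\epsilon\}$. By independence,
\begin{equation}\label{vv}
\EE[\bar v\,\Pi v(x)]=0,\qquad\EE|\Pi v(x)|^2\leq L(x):=C\log(1/\epsilon)\,b(x).
\end{equation}
Also $|v(x)|\leq1$, with equality except on an event of probability at most $\epsilon^2$.

Let $U(X)=\prod_jv(x_j)$ and $W=\EE|U|^2\geq1-m\epsilon^2\geq3/4$. By (\ref{vv}) and the Schwarz inequality,
$$
\beta_j:=\EE[\bar U\Pi_jU]=\EE\Big[\Big(\prod_{l\neq j}|v(x_l)|^2-1\Big)\bar v\,\Pi v(x_j)\Big]
$$
satisfies $|\beta_j|^2\leq m\epsilon^2L(x_j)$. Furthermore $\nabla_jW=-2\,{\rm Im}\,\beta_j$. Thus $U_1=U/\sqrt W$ obeys
$$
\EE|U_1|^2=1,\quad|\EE[\bar U_1\Pi_jU_1]|\leq2|\beta_j|,\quad\EE|\Pi_jU_1|^2\leq CL(x_j).
$$
Since $U_1$ is symmetric and locally Lipschitz, $U_1\psi$ is a trial state for $E^0_m$. With $\psi_j=(D_j+\sigma_j\cdot\cA(x_j))\psi$ we have $D_jU_1\psi=U_1\psi_j+\sigma_j\cdot(\Pi_jU_1)\psi$. Hence, pointwise in $X$,
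\begin{align*}
\EE|D_jU_1\psi|^2&\leq|\psi_j|^2+C|\beta_j||\psi_j||\psi|+CL(x_j)|\psi|^2\\
&\leq(1+m\epsilon^2)|\psi_j|^2+CL(x_j)|\psi|^2.
\end{align*}
The norm and the expectations of $\hf$ and $\vc$ are unchanged on average. The lemma follows by averaging the variational inequality for $U_1\psi$.
\qed

\subsection{The case of the quantized field}

We divide space by the sphere with center $z$ and radius $r$, using a layer of width $\lambda$, where $1\leq\lambda\leq r/2$. Fix $M=2600$ and put
$$
t(y)=\frac{|y-z|-r}{\lambda},\qquad\nu(y)=\nu_z(y)=(1+|t(y)|)^{-M}.
$$
We shall use repeatedly that
\begin{equation}\label{temp}
\nu(y)\leq\nu(y')\Big(1+\frac{|y-y'|}\lambda\Big)^M,\qquad\int\nu_z(y)\,dz\leq C\lambda r^2 .
\end{equation}
Let $\kappa=K/\lambda$, with an absolute constant $K\geq1$ to be chosen. Let $\chi_<$, $\chi_>$ be fixed smooth real functions of $|k|/\kappa$ with $\chi_<^2+\chi_>^2=1$, $\chi_>=0$ for $|k|\leq\kappa$, and $\chi_<=0$ for $|k|\geq2\kappa$. They select the soft and the hard photons. Define
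$$
\theta_\ii=(1-\nu^2)1_{\{t<0\}},\qquad\theta_\oo=(1-\nu^2)1_{\{t>0\}},
$$
$$
J_\ii=\chi_>\theta_\ii\chi_>,\qquad J_\oo=\chi_<^2+\chi_>\theta_\oo\chi_> .
$$
Note that $\theta_\ii^2+\theta_\oo^2<1$, so some hard photons are lost.

\begin{lemma}\label{loc}
If $K$ is large enough, then $J_\ii^2+J_\oo^2\leq1$, $J_\ii^2+\chi_<^2\leq1$, and
\begin{equation}\label{noerr}
J_\ii\,\omega J_\ii+J_\oo\,\omega J_\oo\leq\omega .
\end{equation}
\end{lemma}
\proof
Let $f\in D(\omega)$, $v=\chi_>f$ and $\theta=1-\nu^2$. Since $\|J_\ii f\|\leq\|v\|$, the second inequality holds. The Schwarz inequality at fixed $k$ gives, for $n=0,1$,
\begin{align}
\|\omega^nJ_\ii f\|^2+\|\omega^nJ_\oo f\|^2
&\leq\|\omega^n\chi_<f\|^2+\|\omega^n\theta_\ii v\|^2+\|\omega^n\theta_\oo v\|^2\nonumber\\
&=\|\omega^n\chi_<f\|^2+\|\omega^n\theta v\|^2.\label{n01}
\end{align}
For $n=0$ this is at most $\|f\|^2$. For $n=1$ we use $|\nabla\nu^2|\leq2M\nu^2/\lambda$ and the convexity of the square to get
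$$
|\nabla(\theta v)|^2\leq(1-\nu^2)|\nabla v|^2+\nu^2(2M/\lambda)^2|v|^2 .
$$
As $\hat v$ vanishes for $|k|\leq\kappa$, we can write $v=\sum_\mu\kappa^2Y_\mu(\kappa\,\cdot)*\partial_\mu v$. Here $Y_\mu$ has the symbol $-ik_\mu/|k|^2$, smoothly cut off inside the unit ball, so $|Y_\mu(y)|\leq C|y|^{-2}(1+|y|)^{-M-2}$. By (\ref{temp}), $\kappa\geq1/\lambda$ and Young's inequality, $\|\nu v\|\leq C_M\kappa^{-1}\|\nu\nabla v\|$. Taking $K\geq2MC_M$ we obtain $\|\nabla(\theta v)\|\leq\|\nabla v\|$. Thus for $n=1$ the right side of (\ref{n01}) is at most $\|\omega f\|^2$. The Heinz-Kato inequality \cite{Ka} interpolates between $n=0$ and $n=1$, and the case $n=1/2$ is (\ref{noerr}).
\qed

To state the decoupling estimate we introduce the repulsion across the sphere,
$$
R_{z,r}(X)=\sum_{j:\,|x_j-z|\leq r/2}\ \ \sum_{i:\,|x_i-z|\geq3r/2}\frac1{r_{ij}},
$$
and the indicator function $\iota_j$ of $\{|x_j-z|\leq2r\}$. Let $a_>(y)$ be the annihilation operator at $y$, filtered by $\chi_>$. Let $a_<(y)$ be the array of the operators $a(\chi_<^2\partial_\mu G_{\mu',y})$. Since $|k|^2|\hat G(k)|^2\leq C|k|$,
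\begin{equation}\label{phot}
\int\|a_>(y)\Psi\|^2dy\leq\lambda\av{\hf},\qquad\int\|a_<(y)\Psi\|^2dy\leq C\av{\hf}.
\end{equation}
Finally let $w(y)=\kappa^3(1+\kappa^2|y|^2)^{-2}$, $\mathcal E_j(X)=|\Psi(X)|^2+|D_j\Psi(X)|^2$ and
\begin{align*}
I_>&=\sum_j\int\nu(x_j)\,\mathcal E_j(X)\,dX+\int\nu(y)\|a_>(y)\Psi\|^2dy,\\
I_<&=\sum_j\int\iota_j\Big(\lambda^{-2}\mathcal E_j(X)+\int w(y-x_j)|\Psi(X)|\,|a_<(y)\Psi(X)|\,dy\Big)dX .
\end{align*}

\begin{theorem}\label{cut}
Let $F$ be a symmetric Lipschitz function with $0\leq F\leq1$, and suppose that $\sum_j\nu(x_j)\leq\tau$ on its support. Then
\begin{equation}\label{cut1}
\av{F^2R_{z,r}}\leq Z\sum_j\av{\frac{\iota_j}{|x_j|}}+C\av{|\nabla F|^2}+C\tau\lambda^3I_>+C\log(2N\lambda)\,I_< .
\end{equation}
\end{theorem}
\proof
We abbreviate $\nu_j=\nu(x_j)$. On the support of $F$ we have $\nu_j^2\leq\tau\nu_j$.

{\it Step 1. Partition of the electrons.} Let $\zeta_\ii,\zeta_\oo$ be fixed smooth functions of $t$ with $\zeta_\ii^2+\zeta_\oo^2=1$, $\zeta_\oo=0$ for $t\leq-1$, and $\zeta_\ii=0$ for $t\geq1$. For $S\subset\{1,\dots,N\}$ put
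$$
F_S=F\prod_{j\in S}\zeta_\ii(x_j)\prod_{j\notin S}\zeta_\oo(x_j).
$$
Then $\sum_SF_S^2=F^2$, $\sum_{S\ni j}F_S^2\leq\iota_j$, and
\begin{equation}\label{grad}
\sum_S|\nabla F_S|^2\leq|\nabla F|^2+C\tau\sum_j\nu_j .
\end{equation}
Fix $S$, and let $m=|S|$ and $\psi=F_S\Psi$. This state is antisymmetric in $S$ and in its complement. Put
$$
\Delta_j=-\chi_>(1-\theta_\sharp)\chi_>G_{x_j},\qquad D_j'=D_j+\sigma_j\cdot\phi(\Delta_j),
$$
where $\sharp=\ii$ for $j\in S$ and $\sharp=\oo$ for $j\notin S$.

{\it Step 2. The electrons outside.} Take $J=J_\oo$ and use $\tilde\psi$ as a trial state for $E_{N-m}$. We have $J^*G_{x_j}=G_{x_j}+\Delta_j$ and $\|G\|^2-\|G_{x_j}+\Delta_j\|^2\leq C\|\Delta_j\|$. By (\ref{dg}) and Lemma \ref{noise},
\begin{align}
E_{N-m}\|\psi\|^2\leq{}&\sum_{j\notin S}\Big(\|D_j'\psi\|^2+C(\psi,\|\Delta_j\|\psi)\Big)\nonumber\\
&+\big(\psi,(d\Gamma(J_\oo\omega J_\oo)+V_\oo)\psi\big).\label{out}
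\end{align}
Here $V_\oo$ is the Coulomb energy of the electrons $j\notin S$, including their attraction to the nucleus.

{\it Step 3. The electrons inside.} Now take $J=(\chi_<,J_\ii):\hh\to\hh\oplus\hh$. Represent the first factor of $\FF(\hh\oplus\hh)=\FF(\hh)\otimes\FF(\hh)$ as an $L^2$-space over a Gaussian measure. The commuting operators $\cA(x)=\phi(\chi_<G_x)$ on this factor become a stationary Gaussian random field. Its realizations are smooth, with Fourier transform supported in $|k|\leq2\kappa$.

Put $b=\kappa^2+w*|\nabla\cA|$. Since $\nabla\cA$ is reproduced by convolution with a fixed Schwartz function scaled by $\kappa$, we have $|\nabla\cA|\leq Cb$. Also $|\nabla b|\leq2\kappa b\leq2b^{3/2}$. For each realization we apply Lemma \ref{dress} to $\tilde\psi$, with $\epsilon=1/(2N\lambda)$ and with the second factor as the quantized field. Then we integrate over realizations.

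The total field acting on electron $j$ is $\phi(g)$ with $g=(\chi_<G_{x_j},G_{x_j})$. We have $J^*g=G_{x_j}+\Delta_j$ and
$$
\|g\|^2-\|J^*g\|^2\leq\|\chi_<G\|^2+C\|\Delta_j\|\leq C(\lambda^{-2}+\|\Delta_j\|).
$$
Furthermore $\|\chi_<\nabla G\|\leq C\lambda^{-2}$, which gives
$$
\big(\tilde\psi(X),|\nabla\cA(y)|\tilde\psi(X)\big)\leq C|\psi(X)|\big(|a_<(y)\psi(X)|+\lambda^{-2}|\psi(X)|\big).
$$
Let $V_\ii$ be the mutual repulsion of the electrons in $S$. By (\ref{dg}) and Lemma \ref{noise},
\begin{align}
E^0_m\|\psi\|^2\leq{}&\sum_{j\in S}\Big((1+\lambda^{-2})\|D_j'\psi\|^2+C(\psi,\|\Delta_j\|\psi)\Big)\nonumber\\
&+\big(\psi,(d\Gamma(J_\ii\omega J_\ii)+V_\ii)\psi\big)\label{in}\\
&+C\log(2N\lambda)\sum_{j\in S}\int|\psi|\Big(\frac{|\psi|}{\lambda^2}+\int w(y-x_j)|a_<(y)\psi|\,dy\Big)dX .\nonumber
\end{align}

{\it Step 4. The terms containing $\Delta_j$.} The function $\chi_>\hat G$ is smooth and compactly supported, and its derivatives of order $n$ are bounded by $C_n\lambda^n|k|^{-1/2}$. Hence $|(\chi_>G)(y)|\leq C(1+|y|/\lambda)^{-3M-4}$. On the support of $\psi$ we have $t(x_j)\leq1$ for $j\in S$ and $t(x_j)\geq-1$ for $j\notin S$. In both cases
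$$
1-\theta_\sharp(y)\leq C\nu_j^2(1+|y-x_j|/\lambda)^{2M}.
$$
Thus $(1-\theta_\sharp)\chi_>G_{x_j}$ is bounded by $C\nu_j^2q(y-x_j)$, where $q(y)=(1+|y|/\lambda)^{-M-4}$. It follows that $\|\Delta_j\|\leq C\lambda^{3/2}\nu_j^2$. By the Schwarz inequality and the bound $\nu_jq(y-x_j)\leq\nu(y)$,
\begin{align*}
|\sigma_j\cdot\phi(\Delta_j)\psi|^2&\leq C\lambda^3\nu_j^4\Big(|\psi|^2+\int q(y-x_j)|a_>(y)\psi|^2dy\Big)\\
&\leq C\lambda^3\nu_j^3\Big(\nu_j|\psi|^2+\int\nu(y)|a_>(y)\psi|^2dy\Big).
\end{align*}
Insert this into $|D_j'\psi|^2\leq(1+\nu_j^2)|D_j\psi|^2+2\nu_j^{-2}|\sigma_j\cdot\phi(\Delta_j)\psi|^2$. Using also $|D_j\psi|^2\leq2F_S^2|D_j\Psi|^2+2|\nabla_jF_S|^2|\Psi|^2$, we obtain
\begin{align}
\sum_j\Big((|D'_j\psi|^2&-|D_j\psi|^2)_++\|\Delta_j\||\psi|^2\Big)\leq2|\nabla F_S|^2|\Psi|^2\nonumber\\
&+C\tau\lambda^3F_S^2\Big(\sum_j\nu_j\mathcal E_j+\int\nu(y)|a_>(y)\Psi|^2dy\Big).\label{hard}
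\end{align}

{\it Step 5. Summation.} Add (\ref{out}) and (\ref{in}). By Proposition \ref{known} (1) the left side is at least $E_N\|\psi\|^2$. By (\ref{noerr}) the two field energies together are at most $\hf$. Therefore
$$
(\psi,(H_N-E_N)\psi)\geq\alpha\Big(\psi,\sum_{j\in S}\Big(\sum_{i\notin S}\frac1{r_{ij}}-\frac Z{|x_j|}\Big)\psi\Big)-{\rm Err}_S .
$$
Here ${\rm Err}_S$ consists of a multiple of the integral of (\ref{hard}), the last line of (\ref{in}), and $\lambda^{-2}\sum_{j\in S}\|D_j\psi\|^2$. The left side equals $\av{|\nabla F_S|^2}$ by (\ref{ims}). Now sum over $S$. The repulsion becomes
$$
F^2\sum_{i\neq j}\frac{\zeta_\ii(x_j)^2\zeta_\oo(x_i)^2}{r_{ij}}\geq F^2R_{z,r}.
$$
By Step 1, all other terms are bounded by a multiple of the last three terms of (\ref{cut1}), except for the nuclear attraction, which gives the first.
\qed

\section{Absence of a ground state}

Throughout this section we assume that $N\geq Z^4$, and that $N$ exceeds a constant depending only on $\alpha$ and $\vp$. Define
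$$
\Phi_j(s)=\sum_{l:\,r_{jl}>s}\frac1{r_{jl}},\qquad\Phi_j=\sum_{l\neq j}\frac1{r_{jl}},\qquad\Phi_j^*=\sum_{l\neq j}\frac1{1+r_{jl}} .
$$

\begin{lemma}\label{apriori}
For all $\lambda\geq1$,
\begin{gather}
\sum_j\av{D_j^2}+\av{\hf}+\av{\vc}\leq CN,\qquad Z\sum_j\av{|x_j|^{-1}}\leq CN^{11/12},\label{ap1}\\
\sum_j\av{\Phi_j1_{\{\Phi^*_j\geq\lambda\}}}\leq CN\big(\lambda^{-1}+N^{-1/12}\big).\label{ap2}
\end{gather}
\end{lemma}
\proof
Let $\mathcal K=N+\sum_j\av{D_j^2}+\av{\hf}+\av{\vc}$. Let $\zeta$ be a smooth cutoff function equal to $1$ for $|x|\leq1$ and to $0$ for $|x|\geq2$. The number $n_0$ of electrons with $|x_j|\leq2$ satisfies $n_0(n_0-1)\leq8\vc$. We have $D_j^2=(-i\nabla_j+A(x_j))^2+\sigma_j\cdot B(x_j)$, and $B={\rm curl}\,A$ is bounded relative to $(\hf+1)^{1/2}$. The Hardy and diamagnetic inequalities give
\begin{align*}
\sum_j\av{|x_j|^{-2}}\leq{}&N+4\sum_j\|D_j\zeta(x_j)\Psi\|^2\\
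&+C\|n_0\Psi\|\,\|(\hf+1)^{1/2}\Psi\|\leq C\mathcal K .
\end{align*}
Order the electrons by their distance from the nucleus. The $l$-th one, at distance $\varrho_l$, has repulsion at least $(l-1)/(2\varrho_l)$ with the preceding ones. So for every integer $n\geq1$,
$$
\sum_j|x_j|^{-1}\leq\sqrt n\Big(\sum_j|x_j|^{-2}\Big)^{1/2}+2\vc/n .
$$
The choice $n=\lceil\mathcal K^{1/3}\rceil$ yields $\sum_j\av{|x_j|^{-1}}\leq C\mathcal K^{2/3}$. Proposition \ref{known} (1) implies $E_N\leq NE_1^0$. Hence $\mathcal K\leq CN+CZ\mathcal K^{2/3}$, and $\mathcal K\leq C(N+Z^3)\leq CN$. This proves (\ref{ap1}).

For (\ref{ap2}) use (\ref{ims}) with $F=h(\Phi_j^*/\lambda)$, where $h$ rises linearly from $0$ at $1/2$ to $1$ at $1$ and is constant elsewhere. The state $F\Psi$ is antisymmetric in the electrons other than $j$. Dropping $D_j^2$ and using $E_N\leq E_{N-1}+E_1^0$, we get
$$
\alpha\av{F^2\Phi_j}\leq\alpha Z\av{|x_j|^{-1}}+\av{E_1^0F^2+|\nabla F|^2}.
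$$
Since $|\nabla\Phi_j^*|^2\leq2(\Phi_j^*)^2$, both $F^2$ and $|\nabla F|^2$ are at most $C1_{\{\Phi_j^*\geq\lambda/2\}}\leq2C\Phi_j/\lambda$. Sum over $j$ and use (\ref{ap1}).
\qed

Next we average Theorem \ref{cut} over the center $z$. The mean number of neighbours at scale $\lambda$ is measured by
$$
\cN(\lambda)=\frac1N\sum_{j,l}\av{\min\{1,\lambda/r_{jl}\}},
$$
where the diagonal terms are included. By (\ref{ap1}), $1\leq\cN(\lambda)\leq\min\{C\lambda,N\}$.

\begin{lemma}\label{avg}
Let $\Omega\subset\RR^3$ be measurable, and let $(F_z)_{z\in\Omega}$ be a measurable family satisfying the hypothesis of Theorem \ref{cut} with the same $r,\lambda,\tau$. Then
\begin{align*}
\int_\Omega\av{F_z^2R_{z,r}}\frac{dz}{r^3}\leq{}&\int_\Omega\Big(Z\sum_j\av{\frac{\iota_j}{|x_j|}}+C\av{|\nabla F_z|^2}\Big)\frac{dz}{r^3}\\
&+CN\Big(\frac{\tau\lambda^5}r+\log(2N\lambda)\frac{\cN(\lambda)^{1/2}}{\lambda^{3/2}}\Big).
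\end{align*}
\end{lemma}
\proof
By (\ref{temp}), (\ref{phot}) and (\ref{ap1}), $\int I_>\,dz\leq C\lambda^2r^2N$. With $\rho(y)=\sum_jw(y-x_j)$ the Schwarz inequality gives
$$
\int I_<\frac{dz}{r^3}\leq C\lambda^{-2}N+C\av{\int\rho(y)^2dy}^{1/2}\av{\hf}^{1/2}.
$$
Since $w*w\leq Cw$, we have $\av{\int\rho^2}\leq C\lambda^{-3}N\cN(\lambda)$.
\qed

With the bound $\cN(\lambda)\leq C\lambda$ the soft photons cost $\lambda^{-1}\log(2N\lambda)$ per electron, slightly more than a Coulomb potential. A first use of Lemma \ref{avg} improves this bound by a power.

\begin{lemma}\label{dilute}
\begin{itemize}
\item[(1)] $\sum_j\av{\Phi_j(s)}\leq CNs^{-1/9}$ for $N^{1/120}\leq s\leq N^{1/2}$.
\item[(2)] $\cN(\lambda)\leq C\lambda^{35/36}$ for $\lambda\geq N^{1/30}$.
\end{itemize}
\end{lemma}
\proof
(1) Let $r=s/2$, $\lambda=r^{1/8}$, $\tau=C_1\lambda^2$ with $C_1\geq1$, and $\Omega=\RR^3$. With $h$ as above put $F_z=1-h(\sum_l\nu_z(x_l)/\tau)$. Then $|\nabla F_z|^2\leq C\sum_l\nu_z(x_l)$, whose integral against $r^{-3}dz$ is at most $CN\lambda/r$.

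Suppose that $\Phi_j^*\leq\lambda$. Treating $r_{jl}\leq3r$ by (\ref{temp}) and $r_{jl}>3r$ directly, we find
$$
\int_{|z-x_j|\leq r/2}\sum_l\nu_z(x_l)\frac{dz}{r^3}\leq C\sum_l\frac\lambda{r+r_{jl}}\leq C\lambda^2 .
$$
If $C_1$ is large, it follows that $F_z=1$ on at least half of the ball $|z-x_j|\leq r/2$. For $z$ in this ball the terms of $R_{z,r}$ with inner index $j$ add up to at least $\Phi_j(s)$. Hence Lemma \ref{avg} and (\ref{ap1}) give
$$
\sum_j\av{\Phi_j(s)1_{\{\Phi_j^*\leq\lambda\}}}\leq CN\Big(N^{-1/12}+\frac{\lambda^7}r+\frac{\log(2N\lambda)}\lambda\Big).
$$
Adding (\ref{ap2}) we obtain $\sum_j\av{\Phi_j(s)}\leq CN(N^{-1/12}+s^{-1/8}\log N)$. In the stated range of $s$ this implies (1).

(2) If $\lambda\geq N^2$, then $\cN(\lambda)\leq N\leq\lambda^{1/2}$. Otherwise put $s=\lambda^{1/4}$. There are at most $2s\vc$ ordered pairs $j\neq l$ with $r_{jl}\leq s$. Thus by (1), $\cN(\lambda)\leq1+Cs+C\lambda s^{-1/9}\leq C\lambda^{35/36}$.
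\qed

In the second use of Lemma \ref{avg} we keep only spheres that stay away from all electrons. We must show that enough of them exist. Let $n_j(s)$ be the number of electrons, $j$ included, within distance $s$ of $x_j$. Let $s_0$ be the power of $2$ in $(N^{1/2}/2,N^{1/2}]$. Call the electron $j$ {\it good} in the configuration $X$ if
\begin{equation}\label{good}
\Phi_j(s_0)\leq N^{-1/20},\qquad n_j(s_0)\leq N^{3/4},\qquad\#\{l:|x_l|\leq|x_j|\}\geq N/2 .
\end{equation}
Let $\delta_{z,r}(X)=\min_l\big||x_l-z|-r\big|$ be the distance from the sphere to the nearest electron.

\begin{lemma}\label{geo}
There is an absolute constant $c_0>0$ with the following property. If $j$ is good, then there are powers of two $r$ and $d$ such that
\begin{equation}\label{range}
d\geq c_0N^{1/20}/2,\qquad8d\leq r\leq Nd/c_0,
\end{equation}
and
\begin{itemize}
\item[(1)] $\Phi_j(8r)\geq c_0/(2d)$;
\item[(2)] $|z|\geq\max\{3r,Nd\}$ whenever $|z-x_j|\leq r/4$;
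\item[(3)] $\delta_{z,r}\geq2d$ on at least half of the ball $|z-x_j|\leq r/4$.
\end{itemize}
\end{lemma}
\proof
Let $s_1\geq s_0$ be the largest power of $2$ with $n_j(s_1)\leq N/4$. Some electron has distance in $(s_1,2s_1]$ from $x_j$. Also $n_j(2|x_j|)\geq N/2$. Therefore
\begin{equation}\label{s1}
s_1<2|x_j|,\qquad\Phi_j(s_1)\geq\frac1{2s_1},\qquad\Phi_j(s_1)\geq\frac N{8|x_j|}.
\end{equation}
Let $s$ maximize $s^2\Phi_j(s)$ among the powers of $2$ in $[s_0,s_1]$. Suppose that $s<32s_0$. Then every such power $u$ satisfies
$$
n_j(2u)-n_j(u)\leq2u\Phi_j(u)\leq2^{11}s_0^2\Phi_j(s_0)/u .
$$
Summing over $u$ gives $n_j(2s_1)\leq N^{3/4}+2^{12}s_0$, which contradicts $n_j(2s_1)>N/4$. Hence $s\geq32s_0$, and maximality together with (\ref{s1}) yields
\begin{equation}\label{dbl}
\Phi_j(s/32)\leq2^{10}\Phi_j(s),\qquad s\Phi_j(s)\geq1/2 .
\end{equation}
Put $r=s/8$, and let $d$ be the power of $2$ with $c_0/2<d\,\Phi_j(s)\leq c_0$, where $c_0\leq1/128$. Then (1) holds. The inequalities (\ref{range}) follow from (\ref{good}), (\ref{dbl}) and $\Phi_j(s)\leq N/s$. By (\ref{s1}) we have $r<|x_j|/4$ and $Nd\leq|x_j|/16$, which gives (2).

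If $|z-x_j|\leq r/4$ and $x_l$ is within $2d$ of the sphere, then $r/2\leq r_{jl}\leq3r/2$. By (\ref{dbl}) there are at most $2r\Phi_j(r/4)\leq2^{11}r\Phi_j(s)$ such $l$. Each of them excludes a set of centers $z$ of volume $O(dr^2)$. The total excluded volume is $O(c_0r^3)$, with an absolute constant, so (3) holds for small $c_0$.
\qed

We can now prove the main result.

\begin{theorem}\label{main}
Suppose Assumption \ref{ass}. There is an integer $N_0\geq2$, depending only on $\alpha$ and $\vp$, such that for all $N\geq\max\{N_0,Z^4\}$
\begin{itemize}
\item[(1)] $H_N$ has no ground state;
\item[(2)] $E_N=\Sigma_N$.
\end{itemize}
\end{theorem}
\proof
By Proposition \ref{known}, (2) follows from (1). Suppose that a ground state $\Psi$ exists.

We first count the good electrons. At least $N/2$ electrons satisfy the third condition in (\ref{good}). By Lemma \ref{dilute} (1), the expected number violating the first is at most $CN^{1+1/20-1/18}$. Since $\sum_j\av{n_j(s_0)}\leq Cs_0N$, the expected number violating the second is at most $CN^{3/4}$. So the expected number of good electrons is at least $N/4$ for large $N$.

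For each pair $(r,d)$ of powers of two satisfying (\ref{range}), apply Lemma \ref{avg} with
$$
\lambda=d^{99/100},\quad\tau=N(\lambda/d)^M,\quad\Omega=\{z:|z|\geq\max\{3r,Nd\}\},
$$
and $F_z=h(\delta_{z,r}/2d)$. This function vanishes for $\delta_{z,r}\leq d$ and equals $1$ for $\delta_{z,r}\geq2d$. On its support $\nu_z(x_j)\leq(\lambda/d)^M$ for all $j$, as required. Multiply the resulting inequality by $d$ and sum over all pairs. For each $d$ there are at most $C\log N$ values of $r$.

{\it The repulsion.} Let $j$ be good, with $(r,d)$ from Lemma \ref{geo}. For $|z-x_j|\leq r/4$ the terms of $R_{z,r}$ with inner index $j$ add up to at least $\Phi_j(8r)$. By (1)--(3) of that lemma, $j$ contributes at least a positive constant to the sum. Thus the left side is at least $cN$.

{\it The nuclear attraction.} If $z\in\Omega$ and $\iota_j=1$, then $|x_j|\geq|z|/3\geq Nd/3$. The total contribution is therefore at most
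$$
CZ\log N\sum_j\av{\sum_{d\leq3|x_j|/N}\frac d{|x_j|}}\leq CZ\log N .
$$

{\it The errors.} We have $|\nabla F_z|\leq1/d$, and $\nabla F_z=0$ unless $\delta_{z,r}\leq2d$. The set of such $z$ has volume at most $CNdr^2$. Hence
$$
d\int_\Omega\av{|\nabla F_z|^2}\frac{dz}{r^3}\leq\frac{CN}r\leq\frac{CN}d .
$$
Since $N\leq Cd^{20}$ and $M=2600$, we also have $d\tau\lambda^5/r\leq Cd^{25-M/100}=C/d$. Finally $\lambda\geq N^{1/30}$, so Lemma \ref{dilute} (2) gives
$$
d\,\lambda^{-3/2}\cN(\lambda)^{1/2}\leq Cd\,\lambda^{-73/72}\leq Cd^{-1/300}.
$$
Summing over $r$ and over $d\geq c_0N^{1/20}/2$, the errors are at most $CN^{1-1/6000}(\log N)^2$.

Since $Z\leq N^{1/4}$, we arrive at
\begin{equation}\label{contr}
1\leq CN^{-3/4}\log N+CN^{-1/6000}(\log N)^2 .
\end{equation}
This is false for $N\geq N_0$.
\qed

\begin{corollary}
Let $Z>0$, and let $N_{\rm c}(Z)$ be the largest $N$ for which $H_N$ has a ground state. Then $N_{\rm c}(Z)$ is finite, and
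$$
Z\leq N_{\rm c}(Z)<\max\{N_0,Z^4\}.
$$
\end{corollary}
\proof
Combine Theorem \ref{main} with (2) and (4) of Proposition \ref{known}.
\qed

\begin{remark}[Size of the bound]
{\rm We expect $N_{\rm c}(Z)$ to grow linearly in $Z$, as it does for (\ref{schr}), but we do not prove this. The loss occurs in Lemma \ref{apriori}, where the energy of the outer electrons and photons is estimated by a global quantity which includes the atomic core. The number $N_0$ produced by (\ref{contr}) is very large.}
\end{remark}

\section{Electrons without a nucleus}

Because $N_0$ does not depend on $Z$, Theorem \ref{main} also limits the size of clusters held together by the photon field alone.

\begin{theorem}
Suppose Assumption \ref{ass}. For all $N\geq N_0$,
\begin{equation}\label{free}
E_N^0=\min_{1\leq m<N}\big(E^0_m+E^0_{N-m}\big).
\end{equation}
In particular
$$
\lim_{N\to\infty}\frac{E^0_N}N=\min_{1\leq m<N_0}\frac{E_m^0}m .
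$$
\end{theorem}
\proof
By Proposition \ref{known} (1) with $Z=0$, the left side of (\ref{free}) does not exceed the right side. Suppose that it is strictly smaller. Each $E_n$ is a finite concave function of $Z\in\RR$, hence continuous. So for small $Z\in(0,1]$ we have $E_N<E_{N-m}+E_m^0$ for all $1\leq m<N$. For $m=N$ the same inequality holds by Proposition \ref{known} (3). Thus $E_N<\Sigma_N$, which contradicts Theorem \ref{main} (2).

Iterating (\ref{free}) expresses $E_N^0$ as a sum of energies $E_m^0$ with $m<N_0$. This gives the lower bound on $E_N^0/N$. Subadditivity gives the matching upper bound as $N\to\infty$.
\qed

\end{document}
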